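\documentclass[a4paper,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\R^N}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Second-order asymptotics of Gagliardo seminorms: a short proof]{A short proof of the second-order asymptotics of fractional Gagliardo seminorms as $s\to1^-$}
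\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kubin, Pagliari and Tribuzio on the compactness and Mosco-convergence, as $s\to1^-$, of the rate functionals of the $s$-fractional Gagliardo seminorm.
These functionals are integrals over the displacement $h$ of a density which is nonnegative for $|h|<1$ and nonpositive for $|h|\ge1$.
This sign property yields the limsup inequality and an explicit $H^1$ bound directly, and the liminf inequality follows from Fatou's lemma.
As by-products, we obtain compactness in the strong $H^1$ topology and an extension to all exponents $p\in(1,\infty)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many nonlocal energies become local when their kernels concentrate at the origin.
Once the local limit is known, it is natural to ask which energy describes the error in this approximation.

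The model case is the rescaled squared \emph{$s$-Gagliardo seminorm}, together with its local counterpart:
\begin{equation}\label{eq:Gs}
G_s(u):=(1-s)\int_{\RN}\int_{\RN}\frac{|u(x+h)-u(x)|^2}{|h|^{N+2s}}\de x\de h,
\qquad
G_1(u):=\frac{\omega_N}{2}\int_{\RN}|\nabla u|^2\de x .
\end{equation}
Here $s\in(0,1)$ and $\omega_N$ is the measure of the unit ball.
The pointwise convergence of $G_s$ to $G_1$ as $s\to1^-$ goes back to Bourgain, Brezis and Mironescu \cite{BBM}, and the $\Gamma$-convergence to Ponce \cite{Ponce}.
The next term of the expansion was found by Kubin, Pagliari and Tribuzio \cite[Theorem 3.4]{KPT}.
For functions vanishing outside a bounded Lipschitz set, they proved a compactness theorem for the \emph{rate functionals}
$$
\G^1_s(u):=\frac{G_1(u)-G_s(u)}{1-s},
$$
and showed that these Mosco-converge in $L^2$ to a nonlocal energy $\G^1$, recalled in \eqref{eq:limit} below.

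The purpose of this paper is to give a simpler proof of that result (cf.\ Theorem \ref{thm:main}).
The argument in \cite{KPT}, which is the only earlier one we know of, follows the scheme devised by Cesaroni and Novaga \cite{CN} for fractional perimeters.
It first uses an interpolation inequality between $L^2$ and $H^1$ to prove coercivity and lower semicontinuity for fixed $s$.
It then splits $\G^1_s$ into a monotone part and a convergent remainder, transfers the two properties from an auxiliary exponent $\bar s$ to the whole family, and finally lets $\bar s\to1^-$.

We work instead with the integrand. If the integration in $x$ is performed first, then
$$
\G^1_s(u)=\int_{\RN}\frac{Q(u,h)}{|h|^{N+2s}}\de h,
\qquad
Q(u,h):=\chi_{B(0,1)}(h)\|\nabla u\cdot h\|_{L^2}^2-\|u(\cdot+h)-u\|_{L^2}^2,
$$
and $\G^1$ is the same integral with $s=1$.
The density $Q$ is nonnegative inside the unit ball, where the kernel increases with $s$, and nonpositive outside, where the kernel decreases with $s$.
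Thus the \emph{whole} functional is monotone in $s$, and the limsup inequality requires no passage to the limit.
Moreover, inside the ball we may replace the kernel by the constant $1$, and this already bounds $\|\nabla u\|_{L^2}$ uniformly in $s$.
One application of Rellich's theorem and one of Fatou's lemma complete the proof.
The interpolation inequality, the analysis for fixed $s$, the limit of the remainder and the double limit in $s$ and $\bar s$ are no longer needed.
We do not use the Fourier transform or the first-order results of \cite{BBM,Ponce} either.

Several ingredients come from earlier work.
The cut at $|h|=1$, the positivity and monotonicity of the short-range part, and the constant recovery sequence are in \cite{CN,KPT}.
An integration in $x$ for fixed $h$ also occurs at the end of the proof of \cite[Proposition 3.8]{KPT}.
The idea of expressing both the local and the nonlocal term through one function of the displacement is the basis of the compactness and $\Gamma$-convergence results of Kn\"upfer and Shi \cite{KS} for nonlocal perimeters.
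They use the autocorrelation function of a set, and our argument can be seen as a counterpart of that approach for Sobolev functions.
Among related results we mention \cite{MS} for a next-order limit of perimeters with dipolar repulsion, \cite{CDKNP} for the expansion as $s\to0^+$, and \cite{DM} for a recent approach to first-order $\Gamma$-limits by extrapolation.

Section \ref{sec:setting} fixes the setting and lists the standard facts we rely on.
Section \ref{sec:main} contains the theorem and its complete proof.
In Section \ref{sec:further} we record some further consequences of the argument.

\medskip

\noindent
{\bf Notation of the paper:}
We fix an integer $N\ge1$ and a bounded open set $\Omega\subset\RN$; no regularity of $\partial\Omega$ is required.
The space $H^1_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the $H^1$ norm, and functions on $\Omega$ are extended by zero to $\RN$.
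We write $B:=B(0,1)$ for the open unit ball, $B^c$ for its complement and $\chi_B$ for its characteristic function.
The unit sphere $\mathbb{S}^{N-1}$ has surface measure $N\omega_N$.
The symbol $\|\cdot\|$ stands for the norm of $L^2(\RN)$, and $\delta_hu:=u(\cdot+h)-u$.

\section{The rate functionals of the Gagliardo seminorms}\label{sec:setting}

Let $G_s$ and $G_1$ be given by \eqref{eq:Gs}.
As in \cite{KPT}, for $s\in(0,1)$ we consider on $L^2(\Omega)$ the functional
\begin{equation}\label{eq:rate}
\G^1_s(u):=
\begin{dcases}
\frac{G_1(u)-G_s(u)}{1-s} & \text{if } u\in H^1_0(\Omega),\\
+\infty & \text{otherwise.}
\end{dcases}
\end{equation}

\subsection{Preliminary (known) facts}

We need three standard facts; for the first and the third see \emph{e.g.}\ \cite[Chapter 9]{Brezis}.

\smallskip
\noindent\emph{Translations.}
Let $u\in H^1(\RN)$ and $h\in\RN$.
For a.e.\ $x$ we have $\delta_hu(x)=\int_0^1\nabla u(x+th)\cdot h\de t$, so that by Jensen's inequality
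\begin{equation}\label{eq:Du}
D_u(x,h):=\int_0^1|\nabla u(x+th)\cdot h|^2\de t-|\delta_hu(x)|^2\ge0 .
\end{equation}
Since translations preserve the $L^2$ norm,
\begin{equation}\label{eq:transl}
\|\nabla u\cdot h\|^2-\|\delta_hu\|^2=\int_{\RN}D_u(x,h)\de x\ge0
\qquad\text{and}\qquad
\|\delta_hu\|^2\le4\|u\|^2 .
\end{equation}
In particular, $G_s(u)$ is finite for every $s\in(0,1)$.

\smallskip
\noindent\emph{Polar coordinates.}
For $a\in\RN$ and $\alpha<N+2$, by symmetry,
\begin{equation}\label{eq:polar}
\int_B\frac{|a\cdot h|^2}{|h|^{\alpha}}\de h
=\frac{|a|^2}{N}\int_B|h|^{2-\alpha}\de h
=\frac{\omega_N}{N+2-\alpha}\,|a|^2 .
\end{equation}

\smallskip
\noindent\emph{Rellich's theorem.}
Every bounded sequence in $H^1_0(\Omega)$ has a subsequence which converges weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$.

\section{The Mosco-convergence result}\label{sec:main}

\subsection{The limit functional}

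We take the limit energy in the form given in \cite[Remark 3.1]{KPT}, which is the one used in the proofs there (see also Remark \ref{rmk:alt} below).
Its domain $\D(\G^1)$ consists of those $u\in H^1_0(\Omega)$ for which the nonnegative function $D_u(x,h)|h|^{-N-2}$ is integrable on $\RN\times B$. For such $u$,
\begin{equation}\label{eq:limit}
\G^1(u):=\int_{\RN}\int_B\frac{D_u(x,h)}{|h|^{N+2}}\de h\de x
-\int_{\RN}\int_{B^c}\frac{|\delta_hu(x)|^2}{|h|^{N+2}}\de h\de x ,
\end{equation}
while $\G^1:=+\infty$ on the rest of $L^2(\Omega)$.

\subsection{Second-order Mosco-convergence of Gagliardo seminorms}

The following statement is \cite[Theorem 3.4]{KPT}.

\begin{theorem}\label{thm:main}
For any sequence $\{s_n\}_{n\in\N}\subset(0,1)$ tending to $1$, the functionals \eqref{eq:rate} and \eqref{eq:limit} have the following properties.
\begin{itemize}
\item[(i)] (compactness)
If $\{u_n\}_{n\in\N}$ is bounded in $L^2(\Omega)$ and $\sup_n\G^1_{s_n}(u_n)<+\infty$, then a subsequence of $\{u_n\}_{n\in\N}$ converges weakly in $H^1_0(\Omega)$ to some $u\in\D(\G^1)$.
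\item[(ii)] (weak liminf inequality)
If $u_n\weak u$ weakly in $L^2(\Omega)$, then
$$
\G^1(u)\le\liminf_{n\to+\infty}\G^1_{s_n}(u_n).
$$
\item[(iii)] (strong limsup inequality)
Each $u\in L^2(\Omega)$ is the strong $L^2(\Omega)$ limit of a sequence $\{u_n\}_{n\in\N}$ satisfying
$$
\limsup_{n\to+\infty}\G^1_{s_n}(u_n)\le\G^1(u).
$$
\end{itemize}
\end{theorem}

\subsubsection{The energy density and its sign}

For $u\in H^1_0(\Omega)$ and $h\in\RN$ we set
$$
Q(u,h):=\chi_B(h)\|\nabla u\cdot h\|^2-\|\delta_hu\|^2 .
$$
By \eqref{eq:transl},
\begin{equation}\label{eq:sign}
Q(u,h)\ge0\quad\text{for } h\in B,
\qquad\qquad
-4\|u\|^2\le Q(u,h)\le0\quad\text{for } h\in B^c .
\end{equation}
In particular, the integrals in the next lemma are well defined in $(-\infty,+\infty]$.

\begin{lemma}\label{lem:rep}
For every $u\in H^1_0(\Omega)$ and $s\in(0,1)$,
\begin{equation}\label{eq:rep}
\G^1_s(u)=\int_{\RN}\frac{Q(u,h)}{|h|^{N+2s}}\de h
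\qquad\text{and}\qquad
\G^1(u)=\int_{\RN}\frac{Q(u,h)}{|h|^{N+2}}\de h .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Gs}, by \eqref{eq:polar} with $a=\nabla u(x)$ and $\alpha=N+2s$, and by Tonelli's theorem,
$$
\frac{G_1(u)}{1-s}=\int_B\frac{\|\nabla u\cdot h\|^2}{|h|^{N+2s}}\de h,
\qquad
\frac{G_s(u)}{1-s}=\int_{\RN}\frac{\|\delta_hu\|^2}{|h|^{N+2s}}\de h .
$$
Subtracting these finite quantities gives the first formula.
For the second, apply Tonelli's theorem to each term of \eqref{eq:limit} and use \eqref{eq:transl}; if $u\notin\D(\G^1)$, this shows that both sides equal $+\infty$.
\end{proof}

\subsubsection{The strong limsup inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We have $|h|^{-N-2s}\le|h|^{-N-2}$ in $B$, where $Q\ge0$, and the opposite inequality in $B^c$, where $Q\le0$.
Hence \eqref{eq:rep} gives $\G^1_s\le\G^1$ on $H^1_0(\Omega)$ for all $s\in(0,1)$.
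Outside $H^1_0(\Omega)$ both functionals are $+\infty$.
It is therefore enough to take $u_n:=u$.
\end{proof}

\subsubsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $k(h):=\min\{1,|h|^{-N-1}\}$, so that $\int_{\RN}k\de h=(N+1)\omega_N$.
For $v\in H^1_0(\Omega)$, $s\in[\frac12,1)$ and $h\ne0$ we have
\begin{equation}\label{eq:key}
\frac{Q(v,h)}{|h|^{N+2s}}\ge\chi_B(h)\|\nabla v\cdot h\|^2-4\|v\|^2k(h).
\end{equation}
Indeed, by \eqref{eq:sign}, in $B$ the left-hand side is at least $Q(v,h)\ge\|\nabla v\cdot h\|^2-4\|v\|^2$, and in $B^c$ it is at least $-4\|v\|^2|h|^{-N-1}$.
Integrating \eqref{eq:key} in $h$ and using \eqref{eq:polar} with $\alpha=0$, we find
\begin{equation}\label{eq:coerc}
\G^1_s(v)\ge\frac{\omega_N}{N+2}\|\nabla v\|^2-4(N+1)\omega_N\|v\|^2 .
\end{equation}

Now let $\{u_n\}_{n\in\N}$ be as in the statement; we may assume that $s_n\ge\frac12$ for all $n$.
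The functions $u_n$ lie in $H^1_0(\Omega)$ because their energy is finite, and they are bounded there by \eqref{eq:coerc}.
By Rellich's theorem, a subsequence (not relabeled) converges to some $u$ weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$.
For each fixed $h$ we then have $\nabla u_n\cdot h\weak\nabla u\cdot h$ and $\delta_hu_n\to\delta_hu$ in $L^2(\RN)$, whence
$$
Q(u,h)\le\liminf_{n\to+\infty}Q(u_n,h).
$$
By \eqref{eq:key}, the functions $Q(u_n,h)|h|^{-N-2s_n}$ have the common integrable lower bound $-4\sup_j\|u_j\|^2\,k(h)$.
Thus Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\G^1(u)=\int_{\RN}\frac{Q(u,h)}{|h|^{N+2}}\de h
\le\int_{\RN}\liminf_{n\to+\infty}\frac{Q(u_n,h)}{|h|^{N+2s_n}}\de h
\le\liminf_{n\to+\infty}\G^1_{s_n}(u_n).
\end{equation}
In particular $\G^1(u)<+\infty$, that is, $u\in\D(\G^1)$.
\end{proof}

\subsubsection{The weak liminf inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
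We may suppose that the liminf is not $+\infty$ and, passing to a subsequence, that it is a limit and that $\sup_n\G^1_{s_n}(u_n)<+\infty$.
Being weakly convergent, $\{u_n\}_{n\in\N}$ is bounded in $L^2(\Omega)$, so the previous proof applies.
The subsequence extracted there must converge to $u$, and \eqref{eq:fatou} is the required inequality.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\begin{remark}[alternative form of $\G^1$]\label{rmk:alt}
In \cite{KPT} the limit is first introduced as the singular integral
$$
\int_{\RN}\int_{\RN}\frac{|\nabla u(x)\cdot h|^2\chi_B(h)-|u(x+h)-u(x)|^2}{|h|^{N+2}}\de h\de x .
$$
For $u\in H^1_0(\Omega)$ the integrand is summable on $\RN\times\{|h|>r\}$ for each $r>0$, and the integral in $x$ of its numerator is $Q(u,h)$.
By Fubini's theorem, \eqref{eq:sign} and \eqref{eq:rep}, the truncated integrals increase to $\G^1(u)$ as $r$ decreases from $1$ to $0$.
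Hence this expression always agrees with $\G^1(u)$ as a principal value, and also as a Lebesgue integral whenever it converges absolutely.
\end{remark}

\section{Further consequences of the argument}\label{sec:further}

Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{Compactness in the strong \texorpdfstring{$H^1$}{H1} topology}

Keeping track of the loss in the first inequality of \eqref{eq:fatou} improves the compactness statement.

\begin{proposition}
In Theorem \ref{thm:main}(i), the subsequence can be chosen to converge strongly in $H^1_0(\Omega)$.
\end{proposition}

\begin{proof}
Take the subsequence for which \eqref{eq:fatou} was proved.
After a further extraction, the matrices $A_n:=\int_{\RN}\nabla(u_n-u)\otimes\nabla(u_n-u)\de x$ converge to a symmetric positive semidefinite matrix $A$.
By weak convergence, $\|\nabla u_n\cdot h\|^2\to\|\nabla u\cdot h\|^2+Ah\cdot h$ for every $h$, and so $Q(u_n,h)\to Q(u,h)+\chi_B(h)\,Ah\cdot h$.
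The last inequality in \eqref{eq:fatou} becomes
$$
\G^1(u)+\int_B\frac{Ah\cdot h}{|h|^{N+2}}\de h\le\liminf_{n\to+\infty}\G^1_{s_n}(u_n)<+\infty .
$$
A nonnegative function which is homogeneous of degree $-N$ is integrable on $B$ only if it vanishes a.e.
Therefore $A=0$, and $\|\nabla(u_n-u)\|^2=\operatorname{tr}A_n\to0$.
\end{proof}

\subsection{General exponents}

Let $p\in(1,\infty)$ and $K_{N,p}:=\int_{\mathbb{S}^{N-1}}|\nu_1|^p\de\mathcal{H}^{N-1}(\nu)$, and let $\|\cdot\|_p$ be the norm of $L^p(\RN)$.
For $u\in W^{1,p}_0(\Omega)$ we set $Q_p(u,h):=\chi_B(h)\|\nabla u\cdot h\|_p^p-\|\delta_hu\|_p^p$ and
$$
\G^1_{s,p}(u):=\frac{K_{N,p}}{p(1-s)}\|\nabla u\|_p^p-\int_{\RN}\frac{\|\delta_hu\|_p^p}{|h|^{N+sp}}\de h,
\qquad
\G^1_{1,p}(u):=\int_{\RN}\frac{Q_p(u,h)}{|h|^{N+p}}\de h ,
$$
where $s\in(0,1)$. Both functionals are $+\infty$ elsewhere in $L^p(\Omega)$.

\begin{proposition}
Theorem \ref{thm:main} remains true if $L^2$, $H^1_0$, $\G^1_s$, $\G^1$ and $\D(\G^1)$ are replaced by $L^p$, $W^{1,p}_0$, $\G^1_{s,p}$, $\G^1_{1,p}$ and $\{\G^1_{1,p}<+\infty\}$, respectively.
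\end{proposition}

\begin{proof}
Jensen's inequality and the triangle inequality give $\|\delta_hu\|_p\le\min\{\|\nabla u\cdot h\|_p,2\|u\|_p\}$, so $Q_p$ satisfies \eqref{eq:sign} with $2^p\|u\|_p^p$ in place of $4\|u\|^2$.
In polar coordinates,
$$
\int_B\frac{|a\cdot h|^p}{|h|^{\alpha}}\de h=\frac{K_{N,p}}{N+p-\alpha}\,|a|^p\qquad\text{for }\alpha<N+p .
$$
The choice $\alpha=N+sp$ shows that $\G^1_{s,p}(u)=\int_{\RN}Q_p(u,h)|h|^{-N-sp}\de h\le\G^1_{1,p}(u)$ on $W^{1,p}_0(\Omega)$, which proves (iii).
For $s\ge\frac1p$, the argument for \eqref{eq:key} gives
$$
\frac{Q_p(v,h)}{|h|^{N+sp}}\ge\chi_B(h)\|\nabla v\cdot h\|_p^p-2^p\|v\|_p^p\,k(h),
$$
and therefore $\G^1_{s,p}(v)\ge\frac{K_{N,p}}{N+p}\|\nabla v\|_p^p-2^p(N+1)\omega_N\|v\|_p^p$.
Since $W^{1,p}_0(\Omega)$ is reflexive and compactly embedded in $L^p(\Omega)$, (i) and (ii) follow from Fatou's lemma as in \eqref{eq:fatou}.
\end{proof}

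\subsection{A comment on the gradient flows}

In \cite[Section 4]{KPT}, Theorem \ref{thm:main} is combined with a computation of first variations and with an abstract stability theorem from \cite{CDKNP} to obtain the convergence of the $L^2$-gradient flows.
We do not repeat that application, but we note that the other hypotheses it requires of the energies also follow from Section \ref{sec:main}.
Let $s\in[\frac12,1)$ and $\lambda:=8(N+1)\omega_N$.
By \eqref{eq:coerc}, the quadratic form $\G^1_s+\frac\lambda2\|\cdot\|^2$ is nonnegative on $H^1_0(\Omega)$, hence convex; that is, $\G^1_s$ is $\lambda$-positive and $\lambda$-convex.
Moreover, the proof of Theorem \ref{thm:main}(ii) with $s_n\equiv s$, and with $\G^1_s$ in place of $\G^1$, shows that $\G^1_s$ is lower semicontinuous in $L^2(\Omega)$.

\end{document}
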